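\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\OW}{\Omega_W}
\newcommand{\OH}{\Omega_H}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The Optimal Loss of Time Regularity for Periodic Solutions\\ of Hyperbolic-Parabolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider a heat equation and an undamped wave equation, coupled across an interface and forced periodically in time. Mosn\'y, Muha, Schwarzacher and Webster constructed finite energy periodic solutions when the heat and wave forces have $(4,8)$ time derivatives under their Graph Optics Condition, which allows trapped rays, and $(3,6)$ under their Generalized Optics Condition. We show that $(\sigma,2\sigma)$ derivatives suffice for every $\sigma>3/2$ in the first case and every $\sigma>1/2$ in the second. Both thresholds are optimal, for each force separately, for every period and in every dimension $d\ge2$. The endpoint $(3/2,3)$ is attained on all Lipschitz graph domains. The interface is only Lipschitz, and no elliptic regularity is assumed. The heat coefficients may be rough in space and depend on time, and in the second case the heat flux may be nonlinear. We also treat a class of planar domains containing the trapezoid that the earlier theory left out.

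\medskip\noindent{\em AMS}: 35B10, 35B34, 35M33, 74F10
\end{abstract}

\section{Introduction}
In a partially dissipative system, a periodic force need not produce a periodic response of finite energy \cite{GMZZ}. The standard example, a simplified fluid-structure interaction, couples a heat equation to an undamped wave equation through an interface \cite{ZZ}. High frequency waves are almost totally reflected there, so the damping they experience is weak. Periodic solutions must therefore be paid for with time regularity of the forces.

The first quantitative result of this kind is due to Mosn\'y, Muha, Schwarzacher and Webster \cite{MMSW}. Under geometric conditions on the wave domain, they require up to four derivatives of the heat force and eight of the wave force. Their examples, on the other hand, suggest that zero and one derivatives might be enough. Our goal is to find the true thresholds, which lie between these values.

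\subsection{Precise Mathematical Question}
Let $d\ge2$. Let $\Omega,\OW,\OH\subset\R^d$ be bounded, connected Lipschitz domains with $\OW\cap\OH=\emptyset$ and $\overline\Omega=\overline{\OW}\cup\overline{\OH}$. Put
\[
\Gamma=\partial\OW\cap\partial\OH,\qquad \Gamma_W=\partial\OW\setminus\Gamma,\qquad\Gamma_H=\partial\OH\setminus\Gamma .
\]
We assume that $\Gamma_W$ and $\Gamma_H$ are nonempty, so that Poincar\'e's inequality holds on both subdomains. The outer normal of $\OW$ is $\bn$. Given $T>0$, we look for $T$-periodic solutions of
\begin{equation}\label{sys}
\begin{aligned}
&w_{tt}-\Delta w=g\ \text{ in }\OW,&& u_t-\diverg a(t,x,\nabla u)=f\ \text{ in }\OH,\\
&w_t=u,\quad \partial_\bn w=a(t,x,\nabla u)\cdot\bn\ \text{ on }\Gamma,&& w=0\text{ on }\Gamma_W,\quad u=0\text{ on }\Gamma_H .
\end{aligned}
\end{equation}
The flux $a$ is $T$-periodic in $t$ and measurable in $x$, with $a(t,x,0)=0$. For some $c,C>0$ it satisfies
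\begin{equation}\label{flux}
\begin{gathered}
(a(t,x,\xi)-a(t,x,\xi'))\cdot(\xi-\xi')\ge c|\xi-\xi'|^2,\\
|a(t,x,\xi)-a(t,x,\xi')|\le C|\xi-\xi'|,\qquad |a(t,x,\xi)-a(t',x,\xi)|\le C|t-t'||\xi| .
\end{gathered}
\end{equation}
We call the flux {\em linear} if, in addition, $a=A(t,x)\xi$, where $t\mapsto A(t,\cdot)\in L^\infty(\OH;\R^{d\times d})$ is smooth. The system of \cite{MMSW} is the case $a=\xi$.

\subsection{Function Spaces and Weak Solutions}
Let $V_W$ and $V_H$ consist of the $H^1$ functions on $\OW$ and $\OH$ with zero trace on $\Gamma_W$ and $\Gamma_H$, respectively. We identify $V=H^1_0(\Omega)$ with the pairs in $V_W\times V_H$ whose traces agree on $\Gamma$. The $L^2$ products on the subdomains are $(\cdot,\cdot)_W$ and $(\cdot,\cdot)_H$, with norms $\|\cdot\|_W$ and $\|\cdot\|_H$. For a frequency $s$ we write
\[
B_s(U,\psi)=(\nabla U,\nabla\psi)_W-s^2(U,\psi)_W,\qquad \|\psi\|_s=\|\nabla\psi\|_W+|s|\,\|\psi\|_W .
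\]

There is a linear extension operator $E:V_W\to V$, bounded for both the $L^2$ and the $H^1$ norms. To obtain it, extend by zero to $\R^d\setminus\overline{\OH}$ and apply Stein's extension operator for that set \cite[Ch.~VI]{St}. We will also use the following form of unique continuation:
\begin{equation}\label{uc}
U\in V,\quad U=0\text{ in }\OH,\quad B_s(U,\psi)=0\ \text{ for all }\psi\in V\qquad\Longrightarrow\qquad U=0 .
\end{equation}
Indeed, such a $U$ solves $\Delta U+s^2U=0$ in $\Omega$, and hence is analytic.

A periodic function with values in a Hilbert space $Y$ is expanded as $p=\sum_kp_ke^{is_kt}$, with $s_k=2\pi k/T$. The space $H^\sigma_\sharp(Y)$ has squared norm $\sum_k\langle k\rangle^{2\sigma}\|p_k\|_Y^2$, where $\langle k\rangle=1+|k|$. We put $L^2_\sharp=H^0_\sharp$. The following is the notion of solution used in \cite{MMSW}.

\begin{definition}\label{weak}
Let $f\in L^2_\sharp(V_H')$ and $g\in L^2_\sharp(L^2(\OW))$. A {\em finite energy weak solution} is a real pair $w\in L^2_\sharp(V_W)\cap H^1_\sharp(L^2(\OW))$, $u\in L^2_\sharp(V_H)$ such that $w_t=u$ on $\Gamma$ as periodic distributions and, with $q=a(t,x,\nabla u)$,
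\[
\int_0^T\big[(\nabla w,\nabla\psi)_W-(w_t,\psi_t)_W+(q,\nabla\psi)_H-(u,\psi_t)_H\big]=\int_0^T\big[\langle f,\psi\rangle+(g,\psi)_W\big]
\]
for all $\psi\in H^1_\sharp(V)$.
\end{definition}

In terms of Fourier coefficients, this says that $z_k=(is_kw_k,u_k)$ belongs to $V$ for each $k$, and that
\begin{equation}\label{mode}
B_{s_k}(w_k,\psi)+is_k(u_k,\psi)_H+(q_k,\nabla\psi)_H=\langle f_k,\psi\rangle+(g_k,\psi)_W,\qquad\psi\in V.
\end{equation}
Here $V_H'$ is regarded as a space of antilinear functionals. Taking $\psi=z_k$ and real parts gives the energy balance
\begin{equation}\label{energy}
\re(q_k,\nabla u_k)_H=\re\langle f_k,u_k\rangle+\re(g_k,is_kw_k)_W .
\end{equation}

\begin{lemma}\label{cont}
For a finite energy weak solution, $(w,w_t,u)$ is continuous in time with values in $V_W\times L^2(\OW)\times L^2(\OH)$. Its supremum norm is bounded by a constant times the sum of the norms of $w,u,f,g$ in Definition \ref{weak}.
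\end{lemma}
\begin{proof}
Project $w,u,q,f,g$ onto a finite symmetric set of modes. By \eqref{mode}, the projections satisfy
\[
\tfrac12\tfrac{d}{dt}\big(\|\nabla w\|_W^2+\|w_t\|_W^2+\|u\|_H^2\big)=\langle f,u\rangle+(g,w_t)_W-(q,\nabla u)_H .
\]
A periodic function is bounded by its mean plus its total variation. Applied to the modes $n<|k|\le m$, this shows that the Fourier series converges uniformly in the energy space. Applied to $|k|\le n$, it gives the bound.
\end{proof}

\subsection{Uniqueness of Solutions}
\begin{theorem}\label{unique}
In every geometry as above, and for every flux satisfying \eqref{flux}, there is at most one finite energy weak solution.
\end{theorem}
\begin{proof}
Subtract \eqref{mode} for two solutions and sum the resulting balances \eqref{energy} over $k$. This gives $\int_0^T(q-q',\nabla u-\nabla u')_H=0$, so $u=u'$ and $q=q'$. For $k\ne0$, \eqref{uc} yields $w_k=w_k'$. For $k=0$, test with $E(w_0-w_0')$.
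\end{proof}
When $a=\xi$, the same argument shows that each single equation \eqref{mode} has at most one solution.

\section{Statement of Results, Context, and Examples}
\subsection{Main Results}
We say that the periodic problem is {\em well-posed with index $\sigma$} if the following holds. For all real
\[
f\in H^\sigma_\sharp(V_H'),\qquad g\in H^{2\sigma}_\sharp(L^2(\OW)),
\]
there is a unique finite energy weak solution, and
\begin{equation}\label{main}
\|u\|_{H^\sigma_\sharp(V_H)}+\sup_t\big(\|\nabla w\|_W+\|w_t\|_W+\|u\|_H\big)\lesssim\|f\|_{H^\sigma_\sharp(V_H')}+\|g\|_{H^{2\sigma}_\sharp(L^2(\OW))}.
\end{equation}
In this language, \cite[Theorems 2.1 and 2.2]{MMSW} give the index $3$ under the Generalized Optics Condition and the index $4$ under the Graph Optics Condition. Both theorems assume $a=\xi$, a $\mathcal C^1$ interface, and an elliptic regularity hypothesis called the E-property. We use none of these three assumptions. Our geometric conditions are stated in Section \ref{geom}.

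\begin{theorem}\label{th1}
Let $T>0$ and let the flux be linear. The periodic problem is well-posed with index $\sigma$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\sigma>3/2$, and Condition \ref{mult} holds with $\theta=0$. This includes every domain satisfying the Graph Optics Condition of \cite{MMSW}.
\item[(ii)] $\sigma=3/2$, and $\OW$ is a Lipschitz graph domain (Condition \ref{graph}).
\item[(iii)] $\sigma>3/2$, and $\OW$ is an enclosed planar domain (Condition \ref{encl}).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th2}
Let $T>0$ and let $a$ be any flux satisfying \eqref{flux}. Suppose that Condition \ref{mult} holds with $\theta=1$, as it does under the Generalized Optics Condition of \cite{MMSW}. Then the periodic problem is well-posed with every index $\sigma\in(1/2,1)$.
\end{theorem}

Neither threshold can be lowered, even for one force at a time.

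\begin{theorem}\label{th3}
Let $T>0$, $d\ge2$, $a=\xi$ and $\theta\in\{0,1\}$, and put $\sigma_*=3/2-\theta$. There is a configuration with convex subdomains and a flat interface, satisfying Condition \ref{mult} with this $\theta$, in which no finite energy weak solution exists
\begin{itemize}
\item for $g=0$ and some $f\in\bigcap_{m<\sigma_*}H^m_\sharp(V_H')$;
\item for $f=0$ and some $g\in\bigcap_{m<2\sigma_*}H^m_\sharp(L^2(\OW))$.
\end{itemize}
For $\theta=0$ the wave domain is a box satisfying Condition \ref{graph}. For $\theta=1$ it is a simplex satisfying the classical Geometric Optics Condition.
\end{theorem}

Thus $(3/2,3)$ is exactly the regularity needed in the class of Lipschitz graph domains. In the other cases we identify the thresholds for the classes given by Condition \ref{mult}, but we do not decide whether the endpoint index itself is admissible. Theorem \ref{th3} also shows that the regularity $L^2_\sharp(V_H')\times H^1_\sharp(L^2(\OW))$ suggested in \cite[Section 2.2]{MMSW} is not sufficient.

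\begin{remark}
If the flux is linear and independent of $t$, the modes decouple. All time indices in Theorems \ref{th1} and \ref{th2} may then be shifted by a common real number, with the wave energy measured in the corresponding $L^2$-based space. This lowers, in the same way, the regularity required for the very weak solutions of \cite{MMSW}.
\end{remark}

\subsection{Examples: Proof of Theorem \ref{th3}}
After dilating the domains, it suffices to describe the eigenfunctions for $T=2\pi$. In both examples $\Gamma$ is a face of $\OW$, and $\OH$ is the right prism of height one erected on the other side of this face. Then $\Omega$ is convex. We find real Dirichlet eigenfunctions $\Phi_j$ of $\OW$ with $\|\Phi_j\|_W=1$ and eigenvalues $\lambda_j^2$, where the $\lambda_j$ are geometrically growing integers.

\medskip\noindent{\bf Example 1 ($\theta=0$).} Let $\OW=(0,\pi/\sqrt2)\times(0,\pi\sqrt{d-1})^{d-1}$, with $\Gamma$ the face $x_d=0$. Define integers $\lambda_j,n_j$ by $\lambda_j+n_j\sqrt2=(3+2\sqrt2)^j$, so that $\lambda_j^2=2n_j^2+1$. Let $\Phi_j$ be a normalized multiple of
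\[
\sin(\sqrt2\,n_jx_1)\prod_{l=2}^d\sin\big(x_l/\sqrt{d-1}\big).
\]

\noindent{\bf Example 2 ($\theta=1$).} Let $\OW=\{0<x_d<\dots<x_1<\pi\}$, with $\Gamma$ the face $x_1=\pi$. The field $\bb(x)=x$ is tangent to all the other faces. Choose positive integers $m_1<\dots<m_d$ with $\sum m_i^2=M^2$, $M\in\mathbb N$. (Start from $3,4$ with $M=5$, and repeatedly append $(M^2-1)/2$.) Put $\lambda_j=2^jM$, and let $\Phi_j$ be a normalized multiple of $\det\big(\sin(2^jm_ix_l)\big)_{i,l}$.

\medskip
In both cases the normalizing factor is independent of $j$. Moreover, $\partial_\bn\Phi_j|_\Gamma$ is a sum of boundedly many plane waves $e^{i\xi\cdot x'}$, with $|\xi|\gtrsim\lambda_j$ and amplitudes $O(\lambda_j^\theta)$.

Write the prism as $\Gamma\times(-1,0)$, with the interface at $y=0$. For $\psi\in V_H$ let $F(y)=\int_\Gamma\psi(x',y)e^{-i\xi\cdot x'}dx'$. Since $\psi$ vanishes on the other faces,
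\[
|F(0)|^2\le2\|F\|_{L^2}\|F'\|_{L^2}\lesssim|\xi|^{-1}\|\nabla\psi\|_H^2 .
\]
The functional $\langle\nu_j,\psi\rangle=\int_\Gamma\partial_\bn\Phi_j\,\bar\psi$ therefore satisfies
\begin{equation}\label{nu}
\|\nu_j\|_{V_H'}\lesssim\lambda_j^{1-\sigma_*},\qquad B_{\lambda_j}(\Phi_j,\psi)=\langle\nu_j,\psi\rangle\quad(\psi\in V).
\end{equation}

First take $f=\sum_j\lambda_j^{-1}\nu_j\cos(\lambda_jt)$ and $g=0$. By \eqref{nu}, $f$ has the stated regularity. At $s_k=\lambda_j$, the only solution of \eqref{mode} is $w_k=\Phi_j/(2\lambda_j)$, $u_k=0$. Hence $\lambda_j\|w_k\|_W=1/2$ for all $j$, which is incompatible with $w_t\in L^2_\sharp(L^2(\OW))$.

Next take $f=0$ and $g=2\sum_jc_j\Phi_j\cos(\lambda_jt)$, with $c_j=\lambda_j^{-2\sigma_*}$. Suppose that a solution exists, and test \eqref{mode} at $s_k=\lambda_j$ with $\Phi_j$ extended by zero. By the symmetry of $B_s$, \eqref{nu} and \eqref{energy},
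\[
c_j=|B_{\lambda_j}(\Phi_j,w_k)|=\lambda_j^{-1}|\langle\nu_j,u_k\rangle|\lesssim\lambda_j^{-\sigma_*}\|\nabla u_k\|_H,\qquad
\|\nabla u_k\|_H^2\le c_j\lambda_j\|w_k\|_W .
\]
Thus $\lambda_j\|w_k\|_W\gtrsim1$ for all $j$, and we reach the same contradiction. \qed

\subsection{Main Contributions and Relation to Literature}
Since \cite{MMSW}, periodic solvability has been derived from polynomial stability of the semigroup by Galdi, Muha and Webster \cite{GMW} and by Laurent and Rivas \cite{LR}. For the heat-wave system, their input is the polynomial decay known under geometric control \cite{ZZ,Du}. The optimal rate $t^{-1}$ is due to Avalos, Lasiecka and Triggiani \cite{ALT} in their configuration, and it matches the threshold $2\sigma_*=1$ for $g$. Heymo{\ss} \cite{He} extended polynomial decay under geometric control to rough heat coefficients. These approaches need a linear autonomous system, whereas Theorem \ref{th2} does not.

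Our main contribution is Theorem \ref{th1}, where geometric control may fail. The only sharp result we know in this regime is that of Batty, Paunonen and Seifert \cite{BPS}. By separation of variables, they showed that the resolvent on a rectangle grows cubically. That is the origin of the exponent $3$, and Example 1 places such frequencies on the lattice of a prescribed period. Theorem \ref{th1} shows that the loss seen on the rectangle is the worst possible one in the entire graph class. Some geometric hypothesis is necessary: Muha, Schwarzacher and Webster \cite{MSW} found domains and periods for which $C^\infty$ forces are resonant.

We take two ideas from \cite{MMSW}: the multiplier, and the transfer of time derivatives onto $g$ in the energy balance. Vertical multipliers for the Helmholtz equation go back to Rellich; see \cite{CM,CSGS}. Our difference quotients are in the spirit of Savar\'e \cite{Sa}, and propagation of smallness along chains of balls is standard \cite{ARRV}.

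The gain comes from how the interface data enter the wave estimate. In \cite{MMSW} they are lifted into $\OW$ and treated as a body force. We instead show that they control the wave energy in a layer slightly thinner than one wavelength, and we cut the multiplier off inside that layer. For the endpoint we use duality with an impedance problem whose trace lies in $H^1(\Gamma)$.

\section{Geometric Setting}\label{geom}
For a Lipschitz field $\bb$ on $\overline{\OW}$ and real $v$, define
\[
Q(v)=\int_{\OW}(\nabla v)^T\nabla\bb\,\nabla v-\frac14\int_{\OW}\diverg\bb\;\Delta(v^2).
\]

\begin{condition}[Multiplier Condition]\label{mult}
There is a Lipschitz field $\bb$ with $\bb\cdot\bn\le0$ a.e.\ on $\Gamma_W$ such that, for all real $v\in C_c^\infty(\OW)$,
\[
\|v\|_W^2\lesssim Q(v)\quad\text{if }\theta=0,\qquad\qquad\|\nabla v\|_W^2\lesssim Q(v)+\|v\|_W^2\quad\text{if }\theta=1 .
\]
\end{condition}

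\begin{condition}[Lipschitz Graph Condition]\label{graph}
For some open $\Omega'\subset\R^{d-1}$ and functions $\phi_1<\phi_2$ on $\Omega'$, with $\phi_1$ Lipschitz,
\[
\OW=\{(x',y):x'\in\Omega',\ \phi_1(x')<y<\phi_2(x')\},
\]
and $\Gamma$ is the closure of the graph of $\phi_1$.
\end{condition}

\begin{condition}[Enclosure Condition]\label{encl}
We have $d=2$, and there is an open square or isosceles right triangle $P$ with $\OW\subsetneq P$ and $\Gamma_W\subset\partial P$.
\end{condition}

\subsection*{Remarks on the Geometric Conditions}
\begin{itemize}
\item Both optics conditions of \cite{MMSW} require $\bb\cdot\bn\le0$ on $\Gamma_W$ and $\Delta\diverg\bb\le0$. The second term of $Q$ is then nonnegative.
\item The Generalized Optics Condition also requires $\xi^T\nabla\bb\,\xi\gtrsim|\xi|^2$, which gives Condition \ref{mult} with $\theta=1$. If $\bb\in C^3(\overline{\OW})$, the sign of $\Delta\diverg\bb$ is irrelevant here, since the second term of $Q$ is $O(\|v\|_W^2)$.
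\item The Graph Optics Condition includes a Poincar\'e inequality which, on $C_c^\infty(\OW)$, reads $\|v\|_W^2\lesssim\int(\nabla v)^T\nabla\bb\,\nabla v$. This gives Condition \ref{mult} with $\theta=0$. Its further requirement $\xi^T\nabla\bb\,\xi\gtrsim|\xi\cdot\bb|^2$ is not needed. For graph domains one takes $\bb=(y-y_0)\mathbf e_d$ with $y_0$ large.
\item The trapezoid $\{0<y<1,\ 0<x<1+y\}$ with $\Gamma=[0,1]\times\{0\}$ is presented in \cite[Section 3.3]{MMSW} as lying outside that theory. It satisfies Condition \ref{encl}, with $P$ the triangle with vertices $(0,-1)$, $(2,1)$, $(0,1)$.
\end{itemize}

\section{Hyperbolic Estimates}
We now work at a single frequency $s>0$. Let $U\in V$ be such that $G=-(\Delta+s^2)U$ belongs to $L^2(\OW)$. Its normal derivative is the functional
\[
\langle\partial_\bn U,\psi\rangle=B_s(U,\psi)-(G,\psi)_W,\qquad\psi\in V_W,
\]
which vanishes on $H^1_0(\OW)$. The information supplied by the heat equation will be measured by
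\[
D=\sup_{\psi\in V_W,\ \|\psi\|_s\le1}|\langle\partial_\bn U,\psi\rangle|+s\|U\|_{H^1(\OH)} .
\]

\begin{proposition}\label{key}
Let the geometry and $\sigma$ be as in Theorem \ref{th1} or Theorem \ref{th2}, and let $s_0>0$. Then, uniformly in $s\ge s_0$,
\begin{equation}\label{keyest}
\|U\|_s\lesssim s^\sigma D+s^{2\sigma}\|G\|_W .
\end{equation}
\end{proposition}

The proof occupies this section.

\subsection{Bounded Frequencies and Equipartition}
\begin{lemma}\label{low}
For $0<s_0\le s\le s_1$ and all $U\in V$,
\[
\|U\|_{H^1(\Omega)}\le C(s_0,s_1)\big(\|U\|_{H^1(\OH)}+\|B_s(U,\cdot)\|_{V'}\big).
\]
\end{lemma}
\begin{proof}
Otherwise there are unit vectors $U^n\in V$ and frequencies $s^n\to s$ for which the bracket tends to zero. Every weak limit of $U^n$ vanishes by \eqref{uc}, so $U^n\to0$ in $L^2$. Since $B_{s^n}(U^n,U^n)\to0$, also $\nabla U^n\to0$ in $L^2$, a contradiction.
\end{proof}

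This proves \eqref{keyest} for bounded $s$, so from now on $s$ is large. Treating real and imaginary parts separately, we may assume that $U$ is real. We have $|B_s(U,U)|\le(s^{-1}\|G\|_W+D)\|U\|_s$, and hence
\begin{equation}\label{equi}
\|U\|_s\lesssim\min\{\|\nabla U\|_W,\ s\|U\|_W\}+s^{-1}\|G\|_W+D .
\end{equation}

\subsection{The Energy in a Thin Layer}
Let $N_r=\{x\in\Omega:\dist(x,\Gamma)<r\}$, and put
\begin{align*}
e(r)&=\|\nabla U\|_{L^2(N_r)}+r^{-1}\|U\|_{L^2(N_r)},\\
\rho(r)&=\sup\Big\{\Big|\int_\Omega\nabla U\cdot\nabla\psi\Big|:\ \psi\in H^1_0(N_r),\ \|\nabla\psi\|_{L^2}+r^{-1}\|\psi\|_{L^2}\le1\Big\}.
\end{align*}

\begin{lemma}\label{step}
There are $L\ge5$ and $r_0>0$, depending only on the domains, with the following property. For each $\eta>0$ there is $C_\eta$ such that, for all $U\in V$ and $0<r\le r_0$,
\[
e(r)\le\eta\,e(Lr)+C_\eta\big(r^{-1}\|U\|_H+\rho(Lr)\big).
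\]
\end{lemma}
\begin{proof}
Fix $x_0\in\Gamma$ and rescale so that $r=1$. Write $\mathcal B_R=B(x_0,R)$ and $O=\Omega\cap\mathcal B_L$. The Lipschitz character of the domains gives the following three facts, for $L$ large and $r_0$ small, with constants independent of $x_0$ and $r$.
\begin{enumerate}
\item[(a)] The set $\OH\cap\mathcal B_1$ contains a ball $\mathcal B_*$ of a fixed radius $\kappa$.
\item[(b)] For $\delta\le\kappa$, the $L^2$ norm of $U$ on $\{x\in\Omega\cap\mathcal B_3:\dist(x,\partial\Omega)<\delta\}$ is at most $C\delta\|\nabla U\|_{L^2(O)}$.
\item[(c)] Every other point of $\Omega\cap\mathcal B_3$ is joined to the centre of $\mathcal B_*$ by a path in $\Omega\cap\mathcal B_{L-1}$, of length at most $C$, that keeps distance $\delta/C$ from $\partial\Omega$.
\end{enumerate}
For (b), integrate along vertical segments in a chart of $\partial\Omega$, where $U$ vanishes. For (c), move up, across and down in that chart, or along a segment if $\mathcal B_4\subset\Omega$.

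Let $Y\in H^1_0(O)$ solve $\Delta Y=\Delta U$ in $O$, and put $\mu=\|\nabla Y\|_{L^2}$. The function $Z=U-Y$ is harmonic in $O$. On concentric balls contained in $O$ it satisfies the three-ball inequality
\[
\|Z\|_{L^2(B(x,2R))}^2\le\|Z\|_{L^2(B(x,R))}\|Z\|_{L^2(B(x,4R))}.
\]
Iterating along the paths in (c), we bound the $L^2$ norm of $Z$ on the set in (c) by
\[
C_\delta\|Z\|_{L^2(\mathcal B_*)}^{\gamma}\|Z\|_{L^2(O)}^{1-\gamma},\qquad\gamma=\gamma(\delta)\in(0,1).
\]
Choose $\delta$ small in (b), apply Young's inequality, and use $\|Y\|_{L^2}\lesssim\mu$. For any $\eta'>0$ we obtain
\[
\|U\|_{L^2(\Omega\cap\mathcal B_3)}\le\eta'\|U\|_{H^1(O)}+C_{\eta'}\big(\|U\|_{L^2(\mathcal B_*)}+\mu\big).
\]
Now test $\Delta U=\Delta Y$ with $\chi^2U\in H^1_0(O)$, where $\chi\in C_c^\infty(\mathcal B_3)$ equals one on $\mathcal B_2$. This gives Caccioppoli's inequality
\[
\|\nabla U\|_{L^2(\Omega\cap\mathcal B_2)}\lesssim\|U\|_{L^2(\Omega\cap\mathcal B_3)}+\mu .
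\]

Finally, let $x_0$ run through a maximal $1$-separated subset $\{x_j\}$ of $\Gamma$. The balls $B(x_j,2)$ cover $N_1$, and the balls $B(x_j,L)$ have bounded overlap. The function $\psi=\sum_jY_j\in H^1_0(N_L)$ satisfies $\int\nabla U\cdot\nabla\psi=\sum_j\mu_j^2$ and $\|\psi\|_{H^1}^2\lesssim\sum_j\mu_j^2$. Therefore $\sum_j\mu_j^2\lesssim\rho(L)^2$. Summing the squares of the local estimates and undoing the scaling proves the lemma.
\end{proof}

\begin{lemma}\label{layer}
Let $0<\eps<1$ and $r=s^{-1-\eps}$. For $s$ large, depending on $\eps$,
\[
e(r)\le C_\eps\big(s^\eps D+s^{-1}\|G\|_W+s^{-3}\|U\|_s\big).
\]
\end{lemma}
\begin{proof}
For $\psi\in V$ we have
\[
\int_\Omega\nabla U\cdot\nabla\psi=(s^2U+G,\psi)_W+\langle\partial_\bn U,\psi\rangle+(\nabla U,\nabla\psi)_H .
\]
Hence $\rho(R)\le(sR)^2e(R)+s^{-1}\|G\|_W+D$ whenever $R\le1/s$. Also $R^{-1}\|U\|_H\le s^\eps D$ whenever $R\ge r$.

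Fix $\eta=\frac12L^{-8/\eps}$, and let $n$ be the integer with $L^n\le s^{\eps/2}<L^{n+1}$. For $0\le j<n$ we have $sL^{j+1}r\le s^{-\eps/2}$. Once $C_\eta s^{-\eps}\le\eta$, Lemma \ref{step} therefore gives
\[
e(L^jr)\le2\eta\,e(L^{j+1}r)+C_\eps\big(s^\eps D+s^{-1}\|G\|_W\big).
\]
Iterate this, noting that $(2\eta)^n\le C_\eps s^{-4}$ and $e(L^nr)\lesssim s(\|U\|_s+D)$.
\end{proof}

For the next two subsections, fix a small $\eps>0$, and put $r=s^{-1-\eps}$ and $e=e(r)$. Choose a smooth $\zeta$ with values in $[0,1]$ that vanishes near $\Gamma$, equals one where $\dist(x,\Gamma)\ge r$, and satisfies $|\nabla^j\zeta|\lesssim r^{-j}$ for $j=1,2$. Then $v=\zeta U|_{\OW}$ belongs to $H^1_0(\OW)$, and
\begin{equation}\label{cut}
-(\Delta+s^2)v=F=\zeta G+F_1,\qquad F_1=-2\nabla\zeta\cdot\nabla U-U\Delta\zeta .
\end{equation}
The function $F_1$ vanishes outside $N_r$, and
\begin{equation}\label{cut2}
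r\|F_1\|_W+\|v\|_{H^1(N_r\cap\OW)}+\|U-v\|_{H^1(\OW)}\lesssim e .
\end{equation}
By Lemma \ref{layer},
\begin{equation}\label{K}
\frac{e^2}{r}\lesssim K:=s^{1+3\eps}D^2+\|G\|_W^2+\|G\|_W\|U\|_s+s^{-4}\|U\|_s^2 .
\end{equation}

\subsection{The Multiplier Estimate}
Assume Condition \ref{mult}. We recall Rellich's identity on a Lipschitz domain. If $v\in H^1_0(\OW)$ is real and $\Delta v\in L^2$, then $\partial_\bn v\in L^2(\partial\OW)$ by Ne\v{c}as' theorem \cite[Theorem 4.24]{McL}, and
\[
-\int_{\OW}\Delta v\;\bb\cdot\nabla v=\int_{\OW}\Big((\nabla v)^T\nabla\bb\,\nabla v-\tfrac12\diverg\bb\,|\nabla v|^2\Big)-\frac12\int_{\partial\OW}(\bb\cdot\bn)|\partial_\bn v|^2 .
\]
See \cite[Lemma 2.2]{CSGS} for smooth fields; Lipschitz fields follow by mollification.

Apply this to the function $v$ in \eqref{cut}. The boundary integrand vanishes on $\Gamma$, and $\bb\cdot\bn\le0$ on $\Gamma_W$. Using $|\nabla v|^2-s^2v^2=\frac12\Delta(v^2)+vF$, and then \eqref{cut2} and \eqref{K}, we find
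\begin{equation}\label{Q}
Q(v)\le\int_{\OW}F\big(\bb\cdot\nabla v+\tfrac12v\diverg\bb\big)\lesssim\|G\|_W(\|U\|_s+e)+\frac{e^2}{r}\lesssim K .
\end{equation}

The inequality in Condition \ref{mult} extends to this $v$. To see this, let $\chi_\delta$ be a standard cutoff at distance $\delta$ from $\partial\OW$. Hardy's inequality gives $\delta^{-1}\|v\|_{L^2(\dist(x,\partial\OW)<2\delta)}\to0$. Consequently $\chi_\delta v\to v$ in $H^1$ and $\Delta(\chi_\delta^2v^2)\to\Delta(v^2)$ in $L^1$. Each $\chi_\delta v$ is a compactly supported $H^2$ function, and can be mollified.

If $\theta=0$, then \eqref{Q} and \eqref{cut2} give $\|U\|_W^2\lesssim K$. If $\theta=1$, they give $\|\nabla U\|_W^2\lesssim K+s^{-2}\|U\|_s^2$. In both cases \eqref{equi} yields $\|U\|_s^2\lesssim s^{2-2\theta}K$ for large $s$. Absorbing the terms of $K$ that contain $\|U\|_s$, we conclude that
\[
\|U\|_s\lesssim s^{3/2-\theta+3\eps/2}D+s^{2-2\theta}\|G\|_W .
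\]
This proves \eqref{keyest} for every $\sigma>3/2-\theta$.

\subsection{Enclosed Domains}
Assume Condition \ref{encl}. Since $P\cap\partial\OW\subset\Gamma$ and $v$ vanishes near $\Gamma$, the zero extension of $v$ lies in $H^1_0(P)$ and solves \eqref{cut} in $P$. Odd reflections extend $v$, $\zeta G$ and $F_1$ to a square torus $\mathbb T$, on which \eqref{cut} still holds. The function $v$ vanishes on the nonempty open set $O=P\setminus\overline{\OW}$.

Jaffard's theorem \cite{Ja} states that $\|Z\|_{L^2(\mathbb T)}^2\lesssim\int_0^1\|e^{it\Delta}Z\|_{L^2(O)}^2\,dt$. Since $\|e^{it(\Delta+s^2)}Z-Z\|_{L^2}\le t\|(\Delta+s^2)Z\|_{L^2}$, it implies the well-known bound (compare \cite{BZ})
\begin{equation}\label{torus}
\|Z\|_{L^2(\mathbb T)}\lesssim\|(\Delta+s^2)Z\|_{L^2(\mathbb T)}+\|Z\|_{L^2(O)},\qquad Z\in H^2(\mathbb T).
\end{equation}

Let $Y=(-\Delta-s^2+i)^{-1}F_1$ on $\mathbb T$. An integer $n\ge1$ has $O(n^{\eps/2})$ representations as a sum of two squares. Also $|N_r|\lesssim r$. Summing over the dual lattice, we get
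\[
\|Y\|_{L^2}^2\lesssim\|F_1\|_{L^1}^2\sum_\xi\frac1{1+(|\xi|^2-s^2)^2}\lesssim s^\eps r\|F_1\|_W^2\lesssim s^\eps K .
\]
The function $Z=v-Y$ satisfies $-(\Delta+s^2)Z=\zeta G+iY$, and equals $-Y$ on $O$. So \eqref{torus} gives $\|v\|_W^2\lesssim s^\eps K$. As before, it follows that $\|U\|_s^2\lesssim s^{2+\eps}K$, and then
\[
\|U\|_s\lesssim s^{3/2+2\eps}D+s^{2+\eps}\|G\|_W .
\]
This proves \eqref{keyest} for every $\sigma>3/2$.

\subsection{The Endpoint Estimate on Graph Domains}
Assume Condition \ref{graph}. After a vertical translation, $\OW\subset\{-R<y<-1\}$ for some $R$. Extend $\phi_1$ to a Lipschitz function on $\R^{d-1}$ with values in $[-R,-1]$, and let $\Pi=\{y>\phi_1(x')\}$. Then $\Gamma_W=\partial\OW\cap\Pi$, so extension by zero identifies
\[
V_W=\{z\in H^1(\Pi):z=0\text{ a.e.\ outside }\OW\}.
\]
Write $h_z(x')=z(x',\phi_1(x'))$ for the trace, regarded as a function on $\R^{d-1}$. Integration along vertical lines gives $\|z\|_W\lesssim\|\partial_yz\|_W$.

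Consider the dual problem of finding $z\in V_W$ with
\begin{equation}\label{dual}
B_s(z,\psi)-is\int_{\R^{d-1}}h_z\overline{h_\psi}\,dx'=(U,\psi)_W,\qquad\psi\in V_W .
\end{equation}
Taking $\psi=z$ and imaginary parts, and writing $h=h_z$, we get
\begin{equation}\label{im}
s\|h\|_{L^2}^2\le\|U\|_W\|z\|_W .
\end{equation}
For zero data this gives $h=0$, and then $z=0$ by \eqref{uc}. The Fredholm alternative therefore provides a unique solution.

\begin{lemma}\label{duallem}
For $s\ge1$, the trace $h$ belongs to $H^1(\R^{d-1})$, and
\[
\|z\|_W+\|\nabla h\|_{L^2}+s\|h\|_{L^2}\lesssim s\|U\|_W .
\]
\end{lemma}
\begin{proof}
For small $\tau>0$, put $z^\tau(x',y)=e^{-\tau/2}z(x',e^{-\tau}y)$. The map $y\mapsto e^{-\tau}y$ moves points with $y<0$ upwards. It sends $\Pi$ into itself and $\Pi\setminus\OW$ into itself, so $z^\tau\in V_W$. Let $S_\tau=\{\phi_1<y<e^{-\tau}\phi_1\}$. A change of variables gives
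\[
B_s(z,z)-B_s(z^\tau,z^\tau)=\int_{S_\tau}\big(|\nabla z|^2-s^2|z|^2\big)+(1-e^{-2\tau})\int_{\Pi\setminus S_\tau}|\partial_yz|^2 .
\]
The left side also equals $-2\re B_s(z,z^\tau-z)-B_s(z^\tau-z,z^\tau-z)$. We drop the term $-\|\nabla(z^\tau-z)\|_W^2$ and use \eqref{dual} with $\psi=z^\tau-z$. This leaves
\begin{multline*}
\int_{S_\tau}|\nabla z|^2+(1-e^{-2\tau})\int_{\Pi\setminus S_\tau}|\partial_yz|^2
\le s^2\int_{S_\tau}|z|^2+s^2\|z^\tau-z\|_W^2\\
+2\|U\|_W\|z^\tau-z\|_W+2s\|h\|_{L^2}\|h_{z^\tau}-h\|_{L^2}.
\end{multline*}
The layer $S_\tau$ has vertical thickness comparable to $\tau$. The fundamental theorem of calculus gives
\begin{gather*}
\|z^\tau-z\|_W\lesssim\tau\|\partial_yz\|_W,\qquad\int_{S_\tau}|z|^2\lesssim\tau\|h\|_{L^2}^2+\tau^2\|\partial_yz\|_W^2,\\
\|h_{z^\tau}-h\|_{L^2}\lesssim\tau\|h\|_{L^2}+\tau^{1/2}\|\partial_yz\|_{L^2(S_\tau)}.
\end{gather*}
Absorb the last term by Young's inequality, divide by $\tau$, and let $\tau\to0$ with $s$ fixed. Together with \eqref{im}, this yields
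\[
\limsup_{\tau\to0}\frac1\tau\int_{S_\tau}|\nabla z|^2+\|\partial_yz\|_W^2\lesssim s^2\|h\|_{L^2}^2+\|U\|_W\|\partial_yz\|_W\lesssim s\|U\|_W\|\partial_yz\|_W .
\]
Hence $\|z\|_W\lesssim\|\partial_yz\|_W\lesssim s\|U\|_W$, and then $\|h\|_{L^2}\lesssim\|U\|_W$ by \eqref{im}. The upper limit above is $O(s^2\|U\|_W^2)$.

Finally, the averages $\tau^{-1}\int_0^\tau z(x',\phi_1(x')+y)\,dy$ converge to $h$ in $L^2$. The squared $L^2$ norms of their gradients are at most $C\tau^{-1}\int_{S_{2\tau}}|\nabla z|^2$. Thus $h\in H^1$ and $\|\nabla h\|_{L^2}\lesssim s\|U\|_W$.
\end{proof}

Continue $z$ below the graph by $h(x')e^{s(y-\phi_1(x'))}$. The result is a function $z^\flat\in H^1(\R^d)$. On the set $O=\R^d\setminus\overline{\OW}$ it satisfies
\[
\|\nabla z^\flat\|_{L^2(O)}+s\|z^\flat\|_{L^2(O)}\lesssim s^{-1/2}\big(\|\nabla h\|_{L^2}+s\|h\|_{L^2}\big)\lesssim s^{1/2}\|U\|_W .
\]
Let $\hat z$ be the Stein extension of $z^\flat|_O$, restricted to $\OW$. Then $z-\hat z\in H^1_0(\OW)$ and $\|\hat z\|_s\lesssim s^{1/2}\|U\|_W$, so
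\[
|\langle\partial_\bn U,z\rangle|=|\langle\partial_\bn U,\hat z\rangle|\lesssim s^{1/2}D\|U\|_W .
\]
The trace theorem in $\OH$ gives $s\|h_U\|_{L^2}\lesssim D$. Now take $\psi=U$ in \eqref{dual}:
\[
\|U\|_W^2\le|(G,z)_W|+|\langle\partial_\bn U,z\rangle|+s\|h\|_{L^2}\|h_U\|_{L^2}\lesssim\big(s\|G\|_W+s^{1/2}D\big)\|U\|_W .
\]
By \eqref{equi}, $\|U\|_s\lesssim s^{3/2}D+s^2\|G\|_W$. This is \eqref{keyest} with $\sigma=3/2$, and the proof of Proposition \ref{key} is complete. \qed

\section{Construction of Solutions}
We approximate by trigonometric polynomials in time. The hypotheses of Theorem \ref{th1} or Theorem \ref{th2} are in force throughout.

\subsection{Approximate Solutions}
\begin{lemma}\label{gal}
For each $n$ there are real trigonometric polynomials $w,u$ of degree at most $n$ such that $z_k\in V$ and \eqref{mode} holds for all $|k|\le n$, with $q=a(t,x,\nabla u)$.
\end{lemma}
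\begin{proof}
Let $X_n\subset L^2_\sharp(V)$ be the Hilbert space of real trigonometric polynomials $z$ of degree at most $n$ with $z_0=0$ in $\OW$. For $z\in X_n$, let $u=z|_{\OH}$, and let $\tilde w$ be the mean-free primitive of $z|_{\OW}$. Define $\mathcal A:X_n\to X_n'$ by
\[
\langle\mathcal Az,\psi\rangle=\int_0^T\Big[\int_\Omega z_t\psi+(\nabla\tilde w,\nabla\psi)_W+(a(t,x,\nabla u),\nabla\psi)_H\Big].
\]
This operator is Lipschitz. It is monotone, because its first two terms are skew-symmetric, and $\|u\|_{L^2_\sharp(V_H)}^2\lesssim\langle\mathcal Az,z\rangle$. Applying Lemma \ref{low} to $z_k/(is_k)$ for $0<|k|\le n$, we get
\[
\|z\|\le C_n\big(\|\mathcal Az\|+\|u\|_{L^2_\sharp(V_H)}\big),\qquad\text{and therefore}\qquad\|z\|\le C_n'\|\mathcal Az\| .
\]

Let $\ell\in X_n'$, and let $J$ be the Riesz map. For $\delta>0$, the strongly monotone Lipschitz equation $\mathcal Az^\delta+\delta Jz^\delta=\ell$ has a solution, and $\delta\|z^\delta\|\le\|\ell\|$. Thus $\mathcal Az^\delta$ is bounded, hence so is $z^\delta$, and $\mathcal Az^\delta\to\ell$. By Minty's argument, a weak limit point solves $\mathcal Az=\ell$.

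Choose $\ell(\psi)=\int_0^T[\langle f,\psi\rangle+(g,\psi)_W]$. We obtain \eqref{mode} for $0<|k|\le n$, and also for $k=0$ when $\psi$ vanishes in $\OW$. It remains to choose the mean of $w$. Let $w_0\in V_W$ solve
\begin{equation}\label{mean}
(\nabla w_0,\nabla\psi)_W=\langle f_0,E\psi\rangle+(g_0,\psi)_W-(q_0,\nabla E\psi)_H,\qquad\psi\in V_W .
\end{equation}
Every element of $V$ is the sum of some $E\psi$ and a function vanishing in $\OW$. So $w=w_0+\tilde w$ has the required properties.
\end{proof}

\subsection{Uniform Estimates}
For periodic functions with values in $L^2(\OH;\R^d)$, write
\[
[p,p']_\sigma=\sum_k|k|^{2\sigma}\re(p_k,p_k')_H,\qquad|p|_\sigma^2=[p,p]_\sigma,\qquad|p|_0^2=\sum_k\|p_k\|_H^2 .
\]

\begin{lemma}\label{nem}
Suppose that $0<\sigma<1$, or that $\sigma\ge1$ and the flux is linear. Let $p$ be a real trigonometric polynomial and $q=a(t,x,p)$. Then
\[
|q|_\sigma\lesssim|p|_\sigma+|p|_0,\qquad|p|_\sigma^2\lesssim[q,p]_\sigma+C|p|_0^2,
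\]
with constants independent of $p$.
\end{lemma}
\begin{proof}
Let $0<\sigma<1$ and $\delta_\tau p=p(\cdot+\tau)-p$. By Parseval's identity,
\[
[p,p']_\sigma=c_{\sigma,T}\int_0^\infty\tau^{-1-2\sigma}\int_0^T(\delta_\tau p,\delta_\tau p')_H\,dt\,d\tau .
\]
By \eqref{flux}, we have the pointwise bounds
\[
|\delta_\tau q|\lesssim|\delta_\tau p|+\min(\tau,1)|p|,\qquad\delta_\tau q\cdot\delta_\tau p\ge\tfrac c2|\delta_\tau p|^2-C\min(\tau,1)^2|p|^2 .
\]
Integrating them proves the claim.

Now let $\sigma\ge1$ and $q=Ap$, and let $\Lambda$ be the Fourier multiplier $|k|^\sigma$. The $k$-th coefficient of $\Lambda(Ap)-A\Lambda p$ is $\sum_l(|k|^\sigma-|l|^\sigma)A_{k-l}p_l$. Here $\big||k|^\sigma-|l|^\sigma\big|\lesssim\langle k-l\rangle^\sigma\langle l\rangle^{\sigma-1}$, and $\|A_k\|_{L^\infty}$ decays rapidly. Therefore, for any $\delta>0$,
\[
|\Lambda(Ap)-A\Lambda p|_0\lesssim\|p\|_{H^{\sigma-1}_\sharp(L^2)}\le\delta|p|_\sigma+C_\delta|p|_0 .
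\]
The claim follows from the boundedness and ellipticity of $A$.
\end{proof}

Let $(w,u)$ be the approximate solution of degree $n$. Let $\mathcal F$ denote the right side of \eqref{main}, and put
\[
\mathcal U=\|u\|_{H^\sigma_\sharp(V_H)},\qquad\mathcal W=\|w\|_{L^2_\sharp(V_W)}+\|w_t\|_{L^2_\sharp(L^2(\OW))}.
\]
The constants below do not depend on $n$.

\medskip\noindent{\bf Step 1: The heat component.} Sum \eqref{energy} over $|k|\le n$, once with weight $1$ and once with weight $|k|^{2\sigma}$. In the wave term, place the whole weight on $g_k$. Monotonicity and Lemma \ref{nem} give
\begin{equation}\label{U}
\mathcal U^2\lesssim\mathcal F\,\mathcal U+\mathcal F\,\mathcal W .
\end{equation}

\noindent{\bf Step 2: The wave component.} For $0<|k|\le n$, apply Proposition \ref{key} with $U=z_k/(is_k)$, $s=|s_k|$ and $G=g_k$. Testing \eqref{mode} with $E\psi$ gives
\[
\langle\partial_\bn U,\psi\rangle=\langle f_k,E\psi\rangle-is_k(u_k,E\psi)_H-(q_k,\nabla E\psi)_H .
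\]
Since $E$ is bounded in both $L^2$ and $H^1$, we have $D\lesssim\|f_k\|_{V_H'}+\|u_k\|_{V_H}+\|q_k\|_H$. Thus
\[
\|w_k\|_{s_k}\lesssim|k|^\sigma\big(\|f_k\|_{V_H'}+\|u_k\|_{V_H}+\|q_k\|_H\big)+|k|^{2\sigma}\|g_k\|_W .
\]
Sum the squares, use Lemma \ref{nem} for $q$, and estimate $w_0$ from \eqref{mean}. This gives $\mathcal W\lesssim\mathcal U+\mathcal F$. Combining this with \eqref{U}, we obtain
\begin{equation}\label{unif}
\mathcal U+\mathcal W\lesssim\mathcal F .
\end{equation}

\subsection{Conclusion of the Argument: Proof of Theorems \ref{th1} and \ref{th2}}
Denote the approximate solutions and their fluxes by $w^n,u^n,q^n$. By \eqref{unif}, a subsequence of $(w^n,u^n)$ converges weakly to some $(w,u)$ in the spaces defining $\mathcal W$ and $\mathcal U$. We may also assume that $q^n\rightharpoonup q$ in $L^2$. The limit satisfies \eqref{unif}. It also satisfies $z_k\in V$ and \eqref{mode} for every $k$, and hence \eqref{energy}.

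Summing \eqref{energy} for the approximations and for the limit, we find
\[
\int_0^T(q^n,\nabla u^n)_H=\int_0^T\big[\langle f,u^n\rangle+(g,w^n_t)_W\big]\longrightarrow\int_0^T\big[\langle f,u\rangle+(g,w_t)_W\big]=\int_0^T(q,\nabla u)_H .
\]
It follows that $\int_0^T(q^n-a(t,x,\nabla u),\nabla u^n-\nabla u)_H\to0$. By \eqref{flux}, $\nabla u^n\to\nabla u$ strongly in $L^2$, and so $q=a(t,x,\nabla u)$.

Thus $(w,u)$ is a finite energy weak solution. Lemma \ref{cont} and \eqref{unif} give \eqref{main}, and Theorem \ref{unique} gives uniqueness. \qed

\end{document}
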